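\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[Simultaneous large central values]{Simultaneous large central values of quadratic Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis (GRH), we find fundamental discriminants $d\in(X,2X]$ with $\log L(1/2,\chi_d)\ge c_0\sqrt{\log X\log_3X/\log_2X}$, where $c_0$ is strictly larger than $\sqrt{7-\sqrt{33}}=1.1204\ldots$. The best constant in the literature is $1$. We also show that this bound holds, with no loss in the constant, for all pairwise products of $\gg\log_3X$ primes at once. These primes can be chosen from any dense set. As a consequence we obtain large central values of Dedekind zeta functions of biquadratic fields.
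\end{abstract}
\maketitle

\section{Introduction}

The largest known values of $L$-functions on the critical line come from the resonance method of Soundararajan \cite{S1}. Building on Aistleitner \cite{Ais}, Bondarenko and Seip \cite{BS} used long, sparse resonators to show that $\log|\zeta(1/2+it)|$ reaches the order $B(T)$ on $[0,T]$, where
\[
B(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}}.
\]
De la Bret\`eche and Tenenbaum \cite{BT} obtained the constant $\sqrt2$ in this result. Farmer, Gonek and Hughes \cite{FGH} predict the larger order $\sqrt{\log X\log_2X}$, both for $\zeta$ and for families of conductor $X$.

This paper concerns the central values $L(1/2,\chi_d)$, with $d$ a fundamental discriminant. We raise the known lower bound for their maximum, and we show that arbitrarily many multiplicatively dependent discriminants can attain the new bound together.

We write $\log_j$ for the $j$-fold iterated logarithm, and put $\LL=\log X$, $\ell=\log_2X$ and $\xi_n=(\log n)/\LL$. The letters $p,q$ denote primes. GRH refers to Dirichlet $L$-functions. A proof of it has recently been announced (see \cite{Liu}), but we keep it as a hypothesis.

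\subsection{Large values of $L(1/2,\chi_d)$}
Soundararajan \cite[Theorem 2]{S1} found central values of size $\exp((1/\sqrt5+o(1))\sqrt{\log X/\log_2X})$. Under GRH, Darbar and Maiti \cite[Theorem 1]{DM} proved that
\[
\max_{X<|d|\le2X}|L(1/2,\chi_d)|\ge\exp\big((1/2+o(1))B(X)\big).
\]
Dong, Wang, Zhang and Zhao \cite{DWZZ} replaced $1/2$ by $1$. For prime-related conductors see \cite{Gao,DWZZ2}, and for Hecke characters and counts of large values see \cite{DL}.

\begin{theorem}\label{thm1}
Assume GRH. There is an absolute constant $c_0>\sqrt{7-\sqrt{33}}$ such that, for all sufficiently large $X$,
\[
\max_{\substack{d\text{ fundamental discriminant}\\X<d\le2X}}L(1/2,\chi_d)\ge\exp\big(c_0B(X)\big).
\]
The maximum may be restricted to primes $d\equiv1\pmod4$.
\end{theorem}

\subsection{Simultaneous large values}
Let $\QQ$ be the set of primes $q\equiv1\pmod 4$ in $(\sqrt X,\sqrt{2X}]$. The product of two distinct elements of $\QQ$ is a fundamental discriminant in $(X,2X]$.

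\begin{theorem}\label{thm2}
Assume GRH, and let $c_0$ be as in Theorem \ref{thm1}. There is an absolute constant $\kappa>0$ with the following property. If $X$ is sufficiently large, then every set $A\subset\QQ$ with $|A|\ge\sqrt X\exp(-\log X/\log_2X)$ contains $r=\lfloor\kappa\log_3X\rfloor$ distinct primes $q_1,\dots,q_r$ such that
\[
L(1/2,\chi_{q_iq_j})\ge\exp\big(c_0B(X)\big)\qquad\text{for all }1\le i<j\le r.
\]
Moreover, at least $X\exp(-\log X/(\log_2X)^\kappa)$ products of two distinct primes of $A$ satisfy this bound.
\end{theorem}

The first assertion does not follow from the second, even for $r=3$, since a dense graph need not contain a triangle. Three primes give the following consequence.

\begin{corollary}\label{cor}
Assume GRH. There are infinitely many real biquadratic fields $K$, of discriminant $D_K$, with $|\zeta_K(1/2)|\ge\exp(1.94\,B(D_K))$.
\end{corollary}

\subsection{Further Discussion}
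The gap between $c_0$ and $\sqrt{7-\sqrt{33}}$ comes from a compactness argument. We have no numerical value for it, and we expect it to be small.

We do not reach the order predicted in \cite{FGH}. Nor do we reach the constant $\sqrt2$, which our resonator would give if zeros very close to $1/2$ could be ignored. A heuristic suggests that this needs new input. If $A(z)$ is the characteristic polynomial of a random matrix in $\mathrm{USp}(D)$, then $(1-z^D)^2A(z)$ always vanishes at $z=1$. Yet the power sums of its zeros have the same moments as for $\mathrm{USp}(3D)$ in total degree below $D$. This points to $2/\sqrt3=1.1547\ldots$ as a ceiling for arguments like ours.

\subsection{Strategy of the paper}
{\bf For Theorem \ref{thm1}:} GRH lets us average Dirichlet polynomials whose coefficients have absolute sum up to about $X^{1/2}$. A resonator that takes up $X^\nu$ of this allowance gives the constant $2\sqrt\nu$. In \cite{DM,DWZZ} the approximate functional equation takes up $X^{1/4}$. We instead resonate a sum over primes and exclude zeros near $1/2$ by the explicit formula. The use of the explicit formula for nonvanishing is as in \"Ozl\"uk and Snyder \cite{OS}, and its combination with prime sums follows Radziwi\l\l{} and Soundararajan \cite{RS}.

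Our test function depends on $\chi_d$, in the spirit of Montgomery and Odlyzko \cite{MO}. It is built from a truncation of $L(s,\chi_d)^\alpha$, where
\[
\alpha=\frac{\sqrt{33}-5}{2}=0.3722\ldots,\qquad\alpha^2+5\alpha=2,
\]
and it takes up only $X^{\alpha/2}$. This leads to the constant $\sqrt{2-2\alpha}=\sqrt{7-\sqrt{33}}$. In the case of equality, the non-central zeros would form clusters of $1/\alpha$ zeros each. That is impossible, so a slightly shorter test function still works.

{\bf For Theorem \ref{thm2}:} The whole argument is encoded in one polynomial with nonnegative coefficients. As in Delsarte's method for codes \cite{Del}, such a polynomial has a positive average over the pairwise products of \emph{any} large set of primes. We can therefore choose the $q_i$ one at a time, and use the full resonator at every step.

\section{Useful lemmas on character sums}

We assume GRH from now on, and take $X$ sufficiently large.

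Let $Y_p$, for $p\le\sqrt X$, be independent uniform random signs, and put $Y_n=\prod_{p\mid n}Y_p$. A \emph{polynomial} is a sum $\Phi=\sum_nc(n)Y_n$ over square-free $n$, with real coefficients. Products are reduced using $Y_p^2=1$. We have $\E\Phi=c(1)$, and the norm $\|\Phi\|=\sum_n|c(n)|$ is submultiplicative. We write $\Phi\succeq\Psi$ if all coefficients of $\Phi-\Psi$ are nonnegative. This relation is preserved on multiplying by a polynomial that is $\succeq0$.

Let $\DD$ be the set of fundamental discriminants in $(X,2X]$ with no prime factor $\le\sqrt X$. For $d\in\DD$, let $\Phi(d)$ be the value of $\Phi$ at $Y_p=\chi_d(p)$.

\begin{lemma}\label{avg}
If $\Phi\succeq0$ and $A\subset\QQ$, then
\begin{equation}\label{pos}
\sum_{\substack{q,q'\in A\\q\ne q'}}\Phi(qq')\ge|A|^2\,\E\Phi-|A|\,\|\Phi\|.
\end{equation}
For any polynomial $\Phi$ supported on $n\le\exp(\LL^3)$,
\begin{equation}\label{grh}
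\sum_{\substack{X<q\le2X\\q\equiv1\,(4)}}(\Phi(q)-\E\Phi)\ll X^{1/2}\LL^3\|\Phi\|,\qquad
\sum_{\substack{q,q'\in\QQ\\q\ne q'}}(\Phi(qq')-\E\Phi)\ll X^{1/2}\LL^6\|\Phi\|.
\end{equation}
\end{lemma}
\begin{proof}
Summing over distinct $q,q'\in A$ gives
\[
\sum_{q\ne q'}\chi_{qq'}(n)=\Big(\sum_{q\in A}\Big(\frac nq\Big)\Big)^2-|A|,
\]
and \eqref{pos} follows. For square-free $n>1$, the characters $(\frac{\pm 4n}{\cdot})$ are non-principal. Hence $\sum_{q\le x,\,q\equiv1\,(4)}(\frac nq)\ll\sqrt x\log(nx)$ by \cite[Theorem 13.7]{MV}. This gives \eqref{grh}.
\end{proof}

\begin{lemma}\label{lind}
Uniformly for $0<\beta<1$, $d\in\DD$, $1\le x\le X$ and $|t|\le X$,
\[
\Big|\sum_{n\le x}\frac{\mu^2(n)\beta^{\omega(n)}\chi_d(n)}{n^{1/2+it}}\Big|\le\exp(O(\LL/\ell)).
\]
\end{lemma}
\begin{proof}
The Dirichlet series $\prod_p(1+\beta\chi_d(p)p^{-z})$ continues to $\Re z>1/2$ as $L(z,\chi_d)^\beta$ times an Euler product, which is at most $\LL^{O(1)}$ for $\Re z\ge1/2+1/\LL$. Littlewood's bound (see \cite[\S13.2]{MV}) gives $|L(z,\chi_d)|\le\exp(O(\LL/\ell))$ for $\Re z\ge1/2$ and $|\Im z|\le X^3$. Apply Perron's formula at height $X^2$, and move the contour to $\Re z=1/2+1/\LL$.
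\end{proof}

We write the nontrivial zeros of $L(z,\chi_d)$ as $1/2+i\gamma$ and put $y=\gamma\LL$. Sums over $\gamma$ or $y$ count multiplicity. The zeros are symmetric under $y\mapsto-y$, and a zero at $y=0$ has even order.

Let $h(v)=\int\widehat h(\xi)e^{i\xi v}d\xi$, where $\widehat h$ is even, Lipschitz and compactly supported, and suppose that $h(v)\ll(1+v^2)^{-1}$ on $\mathbb R$. For $d\in\DD$, the explicit formula \cite[Theorem 12.13]{MV} reads
\begin{equation}\label{EF}
\begin{split}
\sum_yh(y)={}&\widehat h(0)\frac{\log(d/\pi)}{\LL}-\frac2\LL\sum_n\frac{\Lambda(n)\chi_d(n)}{\sqrt n}\widehat h(\xi_n)\\
&+\frac1{2\pi\LL}\int h(v)\,\Re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{iv}{2\LL}\Big)dv.
\end{split}
\end{equation}

For $e\le x\le\sqrt X$ and $a=1/\log x$, define the polynomials
\[
P_x=\sum_{p\le x}\frac{1-a\log p}{p^{1/2+a}}Y_p,\qquad
N_x=2-\frac2\LL\sum_{p\le x}\frac{\log p}{\sqrt p}(1-a\log p)^2Y_p.
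\]
The next lemma is a version of estimates in \cite{S2,RS}.

\begin{lemma}\label{logL}
For $d\in\DD$ we have $N_x(d)\ge0$. If $L(z,\chi_d)$ has no zero with $|\gamma|\le\LL^{-2}$, then $L(1/2,\chi_d)>0$ and
\[
\log L(1/2,\chi_d)=P_x(d)+O\Big(\frac{\ell\LL}{\log x}\big(1+N_x(d)\big)\Big).
\]
\end{lemma}
\begin{proof}
Put $S=\sum_\gamma a^2/(a^2+\gamma^2)$ and
\[
\phi(t)=\int_{-1}^1(1-|\xi|)^2e^{i\xi t}d\xi=\frac{4(t-\sin t)}{t^3}\asymp\frac1{1+t^2}.
\]
Apply \eqref{EF} to $h(v)=\phi(v/(a\LL))$. The squares of primes contribute a non-positive amount, while the higher powers and the gamma factor contribute $O(a)$. Thus $\sum_\gamma\phi(\gamma/a)\le a\LL N_x(d)$. In particular $N_x(d)\ge0$ and $S\ll a\LL N_x(d)$.

Now suppose there is no zero with $|\gamma|\le\LL^{-2}$, and write $L(w)=L(w,\chi_d)$. Then $L(w)>0$ for real $w\ge1/2$. By the Hadamard product, for $0\le v\le1$,
\[
\log L(\tfrac12+v)=\log L(\tfrac12)+\sum_{\gamma>0}\log(1+v^2/\gamma^2)+g(v),
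\]
where $g(0)=0$ and $g'\ll\LL$. Therefore
\[
\log L(\tfrac12+a)-\log L(\tfrac12)\ll\ell S+a\LL,\qquad a\frac{L'}L(\tfrac12+a)\ll S+a\LL.
\]
For $w>1/2$, Perron's formula gives
\[
-\frac{L'}L(w)=\sum_{n\le x}\frac{\Lambda(n)\chi_d(n)}{n^w}(1-a\log n)+a\Big(\frac{L'}L\Big)'(w)+a\sum_\rho\frac{x^{\rho-w}}{(\rho-w)^2},
\]
where $\rho$ runs over all zeros, including the trivial ones. Integrate over $w\ge1/2+a$. The zeros contribute $O(S+1)$, and the proper prime powers contribute $O(\ell)$. Hence $\log L(\frac12+a)=P_x(d)+O(S+a\LL+\ell)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first construct the resonator, then a polynomial that detects zeros near $1/2$, and finally combine the two. Put $x_1=\exp(\LL^{1/3})$ and $x_2=\exp(\LL^{3/5})$. Note that $P_{x_2}\succeq P_{x_1}\succeq0$.

\medskip
{\it The resonator.} The primes and the degrees are distributed as in \cite{BS}. Within each block of primes we use the eigenvector behind the bound of McEliece, Rodemich, Rumsey and Welch for codes \cite{MRRW,NS}.

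\begin{lemma}\label{res}
Fix $0<\nu<1/3$ and $0<\ve<1/10$, and put $V=2(1-3\ve)\sqrt\nu\,B(X)$. There is a polynomial $R\succeq0$, involving only primes $p\le\LL^2$, such that
\[
\E R^2=1,\qquad\|R\|^2\le X^\nu,\qquad P_{x_1}R\succeq VR,
\]
and
\begin{equation}\label{cube}
\sum_{\substack{q,q'\in\QQ\\q\ne q'}}|R(qq')|^3\le X\exp(o(\LL/\ell^\ve)).
\end{equation}
\end{lemma}
\begin{proof}
Let $t$ run over the integer multiples of $\ve$ in $[\ell^\ve,\ell^{1-\ve}]$, so that $\sum_t\ve/t\sim(1-2\ve)\log\ell$. Let $G_t$ be the sum of the $Y_p$ with $\LL e^{t-\ve}<p\le\LL e^t$. It has
\[
n_t\sim(1-e^{-\ve})\frac{\LL e^t}{\ell}\quad\text{terms, and we put}\quad j_t=\Big\lfloor\frac{\nu\ve\LL}{t^2\log\ell}\Big\rfloor.
\]
Uniformly in $t$, we have $j_t\to\infty$ and $\log(en_t/j_t)\sim t$.

Fix $t$. Let $E_i$ be the $i$th elementary symmetric polynomial in these $Y_p$, scaled so that $\E E_i^2=1$. Then
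\[
G_tE_i=a_{i+1}E_{i+1}+a_iE_{i-1},\qquad a_i=\sqrt{i(n_t-i+1)}.
\]
Consider the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $a_1,\dots,a_{j_t}$. Its largest eigenvalue $\lambda_t$ has a nonnegative unit eigenvector $(v_i)_{0\le i\le j_t}$. Testing with the indicator of $j_t-\sqrt{j_t}\le i\le j_t$ shows that $\lambda_t\ge(2+o(1))\sqrt{j_tn_t}$.

The polynomial $R_t=\sum_iv_iE_i$ satisfies $R_t\succeq0$, $\E R_t^2=1$ and $G_tR_t\succeq\lambda_tR_t$. By Cauchy--Schwarz,
\[
\|R_t\|^2\le\sum_{i\le j_t}\binom{n_t}i\le\Big(\frac{en_t}{j_t}\Big)^{j_t}=\exp((1+o(1))tj_t).
\]

Let $R=\prod_tR_t$. Then $\E R^2=1$ and $\|R\|^2\le X^{(1-2\ve+o(1))\nu}$. The coefficient of $Y_p$ in $P_{x_1}$ is $(1+o(1))p^{-1/2}$ for $p\le\LL^2$. Hence $P_{x_1}R\succeq V'R$, where
\[
V'=(2+o(1))\sum_t\sqrt{\frac{j_tn_t}{\LL e^t}}=(2+o(1))(1-2\ve)\sqrt{\frac{1-e^{-\ve}}{\ve}}\,\sqrt\nu\,B(X)\ge V.
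\]

Each $\|R_t\|$ is $X^{o(1)}$. So we can split the factors into two groups, $R=R'R''$, with $\|R'\|^2,\|R''\|^2\le X^{\nu/2}$. Pointwise, $|R|^3\le\Psi:=R^2(R'^2+R''^2)$, and $\|\Psi\|\le2X^{3\nu/2}$. Bonami's inequality \cite{Bon} states that $\E Q^4\le9^J(\E Q^2)^2$ for a polynomial $Q$ of degree at most $J$. Since $R'$ and $R''$ are independent, it gives $\E\Psi\le2\cdot9^J$ with $J=\sum_tj_t=o(\LL/\ell^\ve)$. As $3\nu/2<1/2$, the bound \eqref{cube} follows from \eqref{grh}.
\end{proof}

{\it The zero detector.} For a parameter $0<\eta\le1/100$, put
\[
s=\frac\alpha2\Big(1-\frac\eta{100}\Big),\qquad\beta=\alpha\Big(1-\frac\eta{20}\Big),\qquad b(n)=\frac{\mu^2(n)\beta^{\omega(n)}}{\sqrt n}.
\]
For real $u$, define the polynomials
\[
F_u=\sum_{n\le X^{s-|u|}}b(n)Y_n,\qquad M_0=\int F_u\,du,\qquad I=\int F_u^2\,du.
\]
Thus $F_u=0$ for $|u|>s$. Also $M_0\succeq2s$ and $I\succeq2s$, where $2s>0.37$. Given $d\in\DD$, put $M(z)=\int F_u(d)e^{iuz}du$. This is an even entire function, real on $\mathbb R$, with $M(0)=M_0(d)$.

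\begin{lemma}\label{det}
For fixed $\eta$ there is a polynomial $Z_0\succeq0$, supported on $n\le X$, such that $\|Z_0\|\ll X^s$ and, for all $d\in\DD$,
\[
Z_0(d)\le(2+\eta)M(0)^2-\sum_yM(y)^2-\frac\eta{40}I(d).
\]
\end{lemma}
\begin{proof}
Define
\[
H_u=\frac1\LL\sum_{p\le X^{2s}}\log p\sum_\pm\Big(\frac{Y_pF_{u\pm\xi_p}}{\sqrt p}+\frac{F_{u\pm2\xi_p}}p\Big),\qquad\Pi=\int F_uH_u\,du,
\]
\[
Z_0=\Pi+(2+\eta)M_0^2-\Big(1+\frac\eta{30}\Big)I-\frac\eta{2000}.
\]
Since $\|F_u\|\le2X^{(s-|u|)/2}$, we have $\|F_uF_{u\pm\xi_p}\|\le4X^s/\sqrt p$. It follows that $\|Z_0\|\ll X^s$.

To prove $Z_0\succeq0$, let $n$ be square-free with $T:=s-\xi_n\ge|u|$. The coefficient of $Y_n$ in $H_u+(2+\eta)M_0$, divided by $b(n)$, has four parts.
\begin{itemize}
\item For $p\mid n$, the term $n/p$ occurs in both $F_{u\pm\xi_p}$. These primes contribute $2\xi_n/\beta$.
\item For $p\nmid n$, the term $np$ occurs in $F_{u\pm\xi_p}$ exactly when $\xi_p\le(T\mp u)/2$. By Mertens' theorem and the bound $\sum_{p\mid n}(\log p)/p\ll\ell$, these primes contribute $\beta T+o(1)$.
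\item The term $n$ occurs in $F_{u\pm2\xi_p}$ exactly when $\xi_p\le(T\mp u)/2$. This contributes $T+o(1)$.
\item The polynomial $(2+\eta)M_0$ contributes $(4+2\eta)T$.
\end{itemize}
The errors are uniform in $n$ and $u$. As $\xi_n+T=s$, the total is at least
\[
\min\{2s/\beta,\ (5+\beta+2\eta)s\}+o(1).
\]
Here $2s/\beta\ge1+\eta/25$. Using $\alpha(5+\alpha)=2$, we also get $(5+\beta+2\eta)s\ge1+\eta/3$. The coefficients of all other $Y_n$ are nonnegative, so
\[
H_u+(2+\eta)M_0\succeq(1+\eta/28)F_u.
\]
Multiplying by $F_u$ and integrating gives $Z_0\succeq\eta I/420-\eta/2000\succeq0$.

For the pointwise bound, apply \eqref{EF} to $h=M^2$. Here
\[
\widehat h(\xi)=\int F_u(d)F_{u+\xi}(d)\,du,\qquad|\widehat h(\xi)|\le\widehat h(0)=I(d),\qquad\int M^2=2\pi I(d).
\]
The primes and their squares contribute $-\Pi(d)$, and the higher powers contribute $O(I(d)/\LL)$. In the gamma term, the range $|v|\le\exp(\LL/\sqrt\ell)$ contributes $o(I(d))$. Outside this range we use
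\[
|M(v)|\le\frac2{|v|}\Big|\sum_{n\le X^s}b(n)\chi_d(n)n^{-iv/\LL}\Big|.
\]
We bound the sum by Lemma \ref{lind} for $|v|\le X$, and by $2X^{s/2}$ for $|v|>X$. The resulting contribution is $o(1)$. Hence
\[
\Pi(d)=(1+o(1))I(d)-\sum_yM(y)^2+o(1),
\]
which gives the claim.
\end{proof}

A double zero at $1/2$ contributes exactly $2M(0)^2$ to $\sum_yM(y)^2$. The next lemma excludes such a zero even when $2$ is replaced by a slightly larger number. This is what allows $s<\alpha/2$.

\begin{lemma}\label{int}
There is an absolute constant $\eta\in(0,1/100]$ with the following property. If $X$ is sufficiently large, $d\in\DD$ and
\begin{equation}\label{near}
\sum_yM(y)^2+\frac\eta{40}I(d)<(2+2\eta)M(0)^2,
\end{equation}
then $L(z,\chi_d)$ has no zero with $|y|\le\eta^2$.
\end{lemma}
\begin{proof}
Suppose not. Then there is a sequence of triples $(\eta,X,d)$, with $\eta\to0$ and $X\to\infty$, for which \eqref{near} holds and there is a pair of zeros $\pm y_0$ with $|y_0|\le\eta^2$. If $y_0=0$, this means two copies of the central zero. All limits below are taken along this sequence, so $2s\to\alpha$ and $\beta\to\alpha$.

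By \eqref{near}, $M_0(d)\ne0$. Put $F(u)=F_u(d)/M_0(d)$, and rescale $M$ in the same way, so that $M(0)=1$. Let $\sum'$ denote a sum over the zeros with the pair $\pm y_0$ removed.

\emph{Step 1: uniform bounds.} From \eqref{near} we get $\int F^2\le120/\eta$. Hence $M(y_0)=1+O(\eta^{3/2})$, and eventually $2M(y_0)^2\ge2-\eta$. Inserting this in \eqref{near} gives
\begin{equation}\label{apriori}
\int F^2\le120,\qquad\sideset{}{'}\sum_yM(y)^2\le3\eta.
\end{equation}
Thus $M(z),M'(z)\ll e^{|\Im z|}$, and there is an absolute $\tau_0\in(0,1)$ such that $|M(z)|\ge1/2$ for $|z|\le\tau_0$. By \eqref{apriori}, every zero in $\sum'$ has $|y|>\tau_0$.

\emph{Step 2: a differential equation.} Let $z=i\tau$ with $\tau_0/2\le\tau\le\tau_0$, and take
\[
h(v)=\frac{z(M(z)-M(v))}{z^2-v^2},\qquad\widehat h(\xi)=-\int_0^\infty F(u+|\xi|)\sin(uz)\,du.
\]
These form a Fourier pair, because
\[
\int_0^w\sin((w-\xi)z)\cos(\xi v)\,d\xi=\frac{z(\cos wv-\cos wz)}{z^2-v^2}.
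\]
By \eqref{apriori}, $\widehat h$ is uniformly bounded and uniformly Lipschitz, and $h(v)\ll(1+v^2)^{-1}$ on $\mathbb R$. Mertens' theorem gives
\[
\frac2\LL\sum_p\frac{\log p}p\widehat h(2\xi_p)=\int_0^\infty\widehat h+o(1)=\frac{h(0)}2+o(1).
\]
Put $U=\frac2\LL\sum_p\chi_d(p)p^{-1/2}(\log p)\,\widehat h(\xi_p)$. The pair $\pm y_0$ contributes $2h(0)+o(1)$ to \eqref{EF}, so
\begin{equation}\label{one}
\sideset{}{'}\sum_yh(y)=\widehat h(0)-U-\frac52h(0)+o(1).
\end{equation}

On the other hand, take the logarithmic derivative of the Euler product $\prod_p(1+\beta\chi_d(p)p^{-1/2-w})$ and sum the coefficients over $n\le X^{s-u}$. For $u\ge0$ this gives the exact identity
\[
(s-u)F(u)-\int_u^\infty F=\frac1\LL\sum_p\sum_{k\ge1}(-1)^{k-1}\frac{\beta^k\chi_d(p)^k\log p}{p^{k/2}}F(u+k\xi_p).
\]
Indeed, both sides equal $M_0(d)^{-1}\sum_{n\le X^{s-u}}b(n)\chi_d(n)\xi_n$. Multiply by $-2\sin(uz)$ and integrate over $u\ge0$. Since $M'(z)=-2\int_0^\infty uF(u)\sin(uz)\,du$, we obtain
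\begin{equation}\label{two}
2s\,\widehat h(0)-M'(z)-h(0)=\beta U-\frac{\beta^2}2h(0)+o(1).
\end{equation}
Eliminating $U$ between \eqref{one} and \eqref{two} yields
\begin{equation}\label{ode}
\begin{split}
\beta\sideset{}{'}\sum_yh(y)&=M'(z)+(\beta-2s)\widehat h(0)+\frac{2-5\beta-\beta^2}2h(0)+o(1)\\
&=M'(z)+o(1).
\end{split}
\end{equation}

\emph{Step 3: passing to the limit.} Let $S=\sum'_y(\tau^2+y^2)^{-1}$. By \eqref{apriori} and Cauchy--Schwarz,
\[
\sideset{}{'}\sum_yh(y)=-i\tau M(z)S+O(\sqrt{\eta S}).
\]
Since $|M(z)|\ge1/2$, equation \eqref{ode} forces $S\ll1$. Hence $\sum'_yy^{-2}\ll1$, and the entire functions
\[
W(w)=\sideset{}{'}\prod_{y>0}(1-w^2/y^2)
\]
are locally uniformly bounded. We have $W'(z)/W(z)=-i\tau S$, so \eqref{ode} becomes
\[
\beta M(z)W'(z)=M'(z)W(z)+o(1).
\]

By Montel's theorem, along a subsequence $M$ and $W$ converge locally uniformly to entire functions $M_*$ and $W_*$ with $M_*(0)=W_*(0)=1$. The identity
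\[
\frac{M_*'}{M_*}=\alpha\frac{W_*'}{W_*}
\]
holds on a segment, and hence everywhere. The function $M_*$ has exponential type, and it lies in $L^2(\mathbb R)$ by \eqref{apriori} and Fatou's lemma. It is therefore not of the form $e^{aw+b}$, so it has a zero, of some order $m\ge1$. Comparing residues at this zero shows that $m/\alpha$ is an integer. This is impossible, because $\alpha$ is irrational.
\end{proof}

{\it Combining the two.} Fix $\eta$ as in Lemma \ref{int}. Since $s<\alpha/2$, we can fix $\nu$ with
\[
\frac{1-\alpha}2<\nu<\frac12-s,
\]
and then $\nu<1/3$. Put $\delta=(1/2-s-\nu)/3$, and fix $\ve\in(0,1/10)$ so small that
\[
c_0:=2(1-4\ve)\sqrt\nu>\sqrt{2-2\alpha}=\sqrt{7-\sqrt{33}}.
\]
Let $R$ and $V$ be given by Lemma \ref{res}.

\begin{lemma}\label{cert}
There is a polynomial $\Phi\succeq0$, supported on $n\le\exp(\LL^3)$, with $\E\Phi\ge1$ and $\|\Phi\|\le X^{1/2-2\delta}$, which has the following property. If $d\in\DD$ and $\Phi(d)>0$, then
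\[
L(1/2,\chi_d)\ge\exp(c_0B(X))\qquad\text{and}\qquad\Phi(d)\le\exp(O(\LL/\ell))R(d)^2.
\]
\end{lemma}
\begin{proof}
Put $N=(N_{x_1}+N_{x_2})/8$ and $Z=Z_0+\eta M_0^2(1-N)$. Since $1-N\succeq1/2$, we have
\[
Z\succeq\frac\eta2M_0^2,\qquad\|Z\|\le X^{s+o(1)}.
\]
For $d\in\DD$ we have $N(d)\ge0$ by Lemma \ref{logL}, and Lemma \ref{det} gives
\begin{equation}\label{Zup}
Z(d)\le(2+2\eta-\eta N(d))M(0)^2-\sum_yM(y)^2-\frac\eta{40}I(d)\le3M_0(d)^2.
\end{equation}

Suppose that $Z(d)>0$. Then \eqref{near} holds and $N(d)\le3/\eta$. By Lemma \ref{int}, we may apply Lemma \ref{logL} with $x=e$, $x_1$ and $x_2$. In each case $N_x(d)\ll1$. Comparing the three formulas gives
\begin{equation}\label{Pb}
\begin{gathered}
P_{x_1}(d)\ll\ell\LL,\qquad P_{x_2}(d)-P_{x_1}(d)\ll\ell\LL^{2/3},\\
\log L(1/2,\chi_d)=P_{x_2}(d)+O(\ell\LL^{2/5}).
\end{gathered}
\end{equation}

Let $\theta=\LL^{-2/5}$, $k_1=2\lceil\LL^{5/8}\rceil$ and $k_2=2\lceil\LL^{3/10}\rceil$. As a polynomial substitute for $\exp(\theta P_{x_2})$, take
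\[
\Omega=\Big(1+\frac{\theta P_{x_1}}{k_1}\Big)^{k_1}\Big(1+\frac{\theta(P_{x_2}-P_{x_1})}{k_2}\Big)^{k_2}.
\]
Its values are nonnegative, and $\log\|\Omega\|\ll k_1\log x_1+k_2\log x_2=o(\LL)$. If $Z(d)>0$, then both fractions are $o(1)$ at $d$ by \eqref{Pb}. In that case
\begin{equation}\label{Om}
\Omega(d)\le\exp(\theta P_{x_2}(d))\le\exp(O(\ell\LL^{3/5})).
\end{equation}
Iterating $P_{x_1}R\succeq VR$ gives $\Omega R\succeq\lambda R$, where
\[
\lambda=(1+\theta V/k_1)^{k_1}=\exp(\theta V+o(1))\to\infty.
\]

Now define
\[
\Phi=\Big(Z\Omega-\frac{\eta\lambda}4M_0^2\Big)R^2.
\]
Since $Z\Omega R^2\succeq(\eta\lambda/2)M_0^2R^2$, we have
\[
Z\Omega R^2\succeq\Phi\succeq\frac{\eta\lambda}4M_0^2R^2\succeq0.
\]
It follows that $\E\Phi\ge\eta\lambda s^2\ge1$ and $\|\Phi\|\le X^{s+\nu+o(1)}\le X^{1/2-2\delta}$. The polynomials $Z$, $\Omega$ and $M_0^2$ are supported on $n\le X$, and $R^2$ involves only primes up to $\LL^2$. This gives the support condition.

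Finally, suppose that $\Phi(d)>0$. Then $Z(d)>0$, and \eqref{Zup} implies $\Omega(d)>\eta\lambda/12$. By \eqref{Om}, $P_{x_2}(d)\ge V-O(1/\theta)$. By \eqref{Pb},
\[
\log L(1/2,\chi_d)\ge V-O(\ell\LL^{2/5})\ge c_0B(X).
\]
Also $\Phi(d)\le3M_0(d)^2\Omega(d)R(d)^2$, so the upper bound follows from Lemma \ref{lind} and \eqref{Om}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
There are $\gg X/\LL$ primes $q\equiv1\pmod4$ in $(X,2X]$, and they all lie in $\DD$. Apply \eqref{grh} to the polynomial of Lemma \ref{cert}. Since $\E\Phi\ge1$ and the error is $O(X^{1-2\delta}\LL^3)$, the sum of $\Phi(q)$ over these primes is positive. Hence $\Phi(q)>0$ for one of them, and Lemma \ref{cert} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Call distinct primes $q,q'\in\QQ$ \emph{adjacent} if $\Phi(qq')>0$. By Lemma \ref{cert}, adjacent primes satisfy $L(1/2,\chi_{qq'})\ge\exp(c_0B(X))$. For $A'\subset\QQ$, let $e(A')$ be the number of ordered adjacent pairs in $A'$. Put $\Delta=\exp(\LL/\ell^\ve)$ and $\kappa=\ve/2$.

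Suppose that $|A'|\ge X^{1/2-\delta}$. By \eqref{pos}, Lemma \ref{cert} and H\"older's inequality,
\[
\frac{|A'|^2}2\le\sum_{\substack{q,q'\in A'\\q\ne q'}}\Phi(qq')\le\exp(O(\LL/\ell))\,e(A')^{1/3}\Big(\sum_{\substack{q,q'\in\QQ\\q\ne q'}}|R(qq')|^3\Big)^{2/3}.
\]
With \eqref{cube}, this gives
\begin{equation}\label{dense}
e(A')\ge\frac{|A'|^6}{X^2\Delta}.
\end{equation}
The set $A$ in the theorem has $|A|\ge\sqrt X/\Delta$. So it yields at least
\[
\frac{e(A)}2\ge\frac X{2\Delta^7}\ge X\exp(-\LL/\ell^\kappa)
\]
distinct products $qq'$ of adjacent primes. This proves the second assertion.

For the first assertion, we construct sets $A=A_0\supset A_1\supset\dots\supset A_r$ with $|A_i|\ge\sqrt X\,\Delta^{-6^i}$. Suppose that $A_i$ has been constructed for some $i<r$. Since $6^i\le\ell^{0.9\ve}$, we have $|A_i|\ge X^{1/2-\delta}$. By \eqref{dense}, some prime $q_{i+1}\in A_i$ is adjacent to at least
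\[
\frac{|A_i|^5}{X^2\Delta}\ge\sqrt X\,\Delta^{-6^{i+1}}
\]
elements of $A_i$. Let $A_{i+1}$ be the set of these elements.

For $i<j$ we have $q_j\in A_{j-1}\subset A_i$, so $q_j$ is adjacent to $q_i$. Thus $q_1,\dots,q_r$ are distinct and pairwise adjacent, as required. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $q_1,q_2,q_3$ from Theorem \ref{thm2} with $A=\QQ$, and let $K=\mathbb Q(\sqrt{q_1q_2},\sqrt{q_1q_3})$. Then $D_K=(q_1q_2q_3)^2\asymp X^3$, so $B(D_K)\sim\sqrt3\,B(X)$. Since $|\zeta(1/2)|>1$,
\[
|\zeta_K(1/2)|=|\zeta(1/2)|\prod_{1\le i<j\le3}L(1/2,\chi_{q_iq_j})\ge\exp(3c_0B(X)).
\]
The result follows because $\sqrt3\,c_0>1.9406$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ais} C. Aistleitner, \emph{Lower bounds for the maximum of the Riemann zeta function along vertical lines}, Math. Ann. 365 (2016).
\bibitem{Bon} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970).
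\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor sums and extreme values of the Riemann zeta function}, Duke Math. J. 166 (2017).
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, \emph{Sommes de G\'al et applications}, Proc. Lond. Math. Soc. 119 (2019).
\bibitem{DM} P. Darbar and G. Maiti, \emph{Large values of quadratic Dirichlet $L$-functions}, arXiv:2406.01519.
\bibitem{Del} P. Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. 10 (1973).
\bibitem{DL} Z. Dong and L. Liu, \emph{Extreme values of quadratic Hecke $L$-functions}, arXiv:2609.16807.
\bibitem{DWZZ} Z. Dong, W. Wang, H. Zhang and S. Zhao, \emph{Extreme values of quadratic Dirichlet $L$-functions}, arXiv:2607.20408.
\bibitem{DWZZ2} Z. Dong, W. Wang, H. Zhang and S. Zhao, \emph{Extreme values of quadratic Dirichlet $L$-functions with prime-related moduli}, arXiv:2607.25403.
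\bibitem{FGH} D. Farmer, S. Gonek and C. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. 609 (2007).
\bibitem{Gao} P. Gao, \emph{Large values of quadratic Dirichlet $L$-functions of prime-related moduli}, arXiv:2606.15635.
\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.
\bibitem{MRRW} R. McEliece, E. Rodemich, H. Rumsey and L. Welch, \emph{New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities}, IEEE Trans. Inform. Theory 23 (1977).
\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, Colloq. Math. Soc. J\'anos Bolyai 34 (1984).
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I}, Cambridge University Press, 2007.
\bibitem{NS} M. Navon and A. Samorodnitsky, \emph{Linear programming bounds for codes via a covering argument}, Discrete Comput. Geom. 41 (2009).
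\bibitem{OS} A. E. \"Ozl\"uk and C. Snyder, \emph{On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis}, Acta Arith. 91 (1999).
\bibitem{RS} M. Radziwi\l\l{} and K. Soundararajan, \emph{Conditional lower bounds on the distribution of central values in families of $L$-functions}, Acta Arith. 214 (2024).
\bibitem{S1} K. Soundararajan, \emph{Extreme values of zeta and $L$-functions}, Math. Ann. 342 (2008).
\bibitem{S2} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. 170 (2009).
\end{thebibliography}
\end{document}
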